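# When does Romano–Wolf's heuristic control the false discovery proportion?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Romano–Wolf's (RW) heuristic turns $k$-family-wise error ($k$-FWE) critical values into a procedure meant to control the false discovery proportion (FDP). Delattre and Roquain (2015) validated a limiting form of these critical values in one-factor models with dense signals of equal size. They asked whether the original critical values are valid, and whether the heuristic is valid for permutation tests. We answer both questions. First, the original critical values are asymptotically valid. Under a nondegeneracy condition on the loadings, validity is uniform over all alternatives, and we identify the tail condition that is necessary and sufficient for this. Under Gaussian equi-correlation we obtain the exact order of the error. Second, we replace their finite sample bounds by the exact worst-case probability, which gives a correction that is bounded in the number of tests. Third, we show that the permutation version can fail with probability arbitrarily close to one.

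## 1. Introduction

### 1.1. Motivation

When test statistics share a common factor, the FDP does not concentrate, and its mean says little about its realized value. A more informative requirement is
$$\mathrm{FDX}:=\mathbb P(\mathrm{FDP}>\alpha)\le\zeta, \tag{1}$$
where $\alpha,\zeta\in(0,1)$ are fixed throughout. The procedures of Lehmann and Romano (2005) and Romano and Shaikh (2006a, b) achieve (1), but their critical values ignore the dependence. Korn et al. (2004) and Romano and Wolf (2007) use it: at rank $\ell$, they take a threshold that controls the $k$-FWE for $k=\lfloor\alpha\ell\rfloor+1$. Since the final rank is random, this does not by itself give (1).

### 1.2. Earlier work and main contributions

The step-down form of the heuristic is valid when the null $p$-values are independent of the others [Guo and Romano (2007), Roquain (2011); see Döhler and Roquain (2020) for heterogeneous tests]. It is also valid in the limit where all alternatives are detected [Romano and Wolf (2007)].

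The closest work is Delattre and Roquain (2015), called DR below. Their Theorem 3.5 obtains (1) by shrinking the critical values until an upper bound on the FDX falls below $\zeta$; see also Guo, He and Sarkar (2014). Their Theorem 4.5 obtains (1) asymptotically in a factor model, for a limiting form of RW's critical values. It assumes finitely many loading values, a positive proportion of alternatives and a common, fixed alternative mean. The two questions above are raised in their Section 6.

More recently, Hemerik (2025) introduced a resampling method whose finite sample proof needs an invariance assumption conditional on the alternatives. His simulations suggested that this assumption could be dropped or much weakened. See Hemerik (2026) for a recent overview.

Our contributions are the following.

- **The original critical values are valid** (Theorems 4.1 and 4.2). This holds under weaker assumptions than those of DR's Theorem 4.5. For nondegenerate loadings, the worst FDX over all alternatives, of any number, size and dependence, tends to exactly $\zeta$. This covers sparse signals, two-sided Gaussian tests and, if both tails are light and the loadings are bounded away from zero, adaptive critical values. We also prove a converse.
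- **The finite sample worst case is computed exactly** (Theorem 3.1). It is never larger than the bounds in DR's Theorem 3.5. In monotone one-factor models, the step-down RW procedure has $\mathrm{FDX}\le\zeta\log(e/\zeta)$ for every number of tests.
- **The permutation version is not valid** (Theorem 5.1). Its FDX can be arbitrarily close to 1 for Gaussian data with nonnegative correlations. The same holds for Hemerik's single-step method without its conditional assumption.

For example, with $m$ one-sided $\rho$-equi-correlated Gaussian tests, the step-up RW procedure satisfies (Theorem 4.4)
$$\sup_{\text{alternatives}}\mathrm{FDX}-\zeta\ \asymp\ 1\wedge\Big(\frac{1-\rho}{\rho\log m}\Big)^{1/2}.$$
So it is asymptotically valid, uniformly in the alternatives, if and only if $\rho\log m\to\infty$.

### 1.3. Multiple testing framework

There are $m\ge2$ $p$-values, of which $m_0$ are null and $m_1=m-m_0$ are alternatives. Our general model constrains only the nulls.

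**(Latent)** The variable $W$ takes values in an open interval $I$ and has a continuous distribution function. Given $W=w$, the null $p$-values are i.i.d. with distribution function $F_0(\cdot,w)$, an increasing bijection of $[0,1]$. Moreover, $F_0(t,w)$ is nondecreasing in $w$, and $\mathbb EF_0(t,W)=t$.

The leading example is the following.

**(facmod)** $X_i=\mu_i+c_iW+\xi_i$, with $\mu_i=0$ for nulls and $\mu_i>0$ otherwise. The sequences $(c_i)$ and $(\xi_i)$ are i.i.d. and independent of each other and of $W$. The loading $c_1$ has essential infimum $a\ge0$ and essential supremum $b<\infty$. The distribution function of $W$ is continuous, and $\bar F_\xi(x)=\mathbb P(\xi_1\ge x)$ is continuous and strictly decreasing on $\mathbb R$.

In (facmod), put $\bar F_w(x)=\mathbb P(c_1w+\xi_1\ge x)$, $\bar F=\mathbb E\bar F_W$ and $p_i=\bar F(X_i)$. Then (Latent) holds with $I=\mathbb R$ and $F_0(t,w)=\bar F_w(\bar F^{-1}(t))$. Gaussian equi-correlation is the case $c_i=\sqrt\rho$, $W\sim\mathcal N(0,1)$, $\xi_i\sim\mathcal N(0,1-\rho)$.

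### 1.4. Step-up and step-down procedures

Let $V(t)$, $S(t)$ and $R(t)$ count the null, alternative and all $p$-values that are at most $t$. Take critical values $0\le\tau_1\le\dots\le\tau_m<1$.

The step-up procedure uses the largest $\hat\ell$ with $R(\tau_{\hat\ell})\ge\hat\ell$. The step-down procedure uses the largest $\hat\ell$ with $R(\tau_\ell)\ge\ell$ for all $\ell\le\hat\ell$. Both reject the $\hat\ell=R(\tau_{\hat\ell})$ smallest $p$-values, so $\mathrm{FDP}=V(\tau_{\hat\ell})/\hat\ell$. If no index qualifies, then $\hat\ell=0$ and $\mathrm{FDP}=0$. Thus
$$\mathrm{FDP}>\alpha\iff\hat\ell\ge1\text{ and }V(\tau_{\hat\ell})\ge k_{\hat\ell},\qquad k_\ell:=\lfloor\alpha\ell\rfloor+1. \tag{2}$$

## 2. The $k$-FWE-based critical values

Write $P_{k:n}$ for the $k$th smallest of $n$ null $p$-values, and $U_{k:n}$ for the $k$th smallest of $n$ independent uniform variables. Under (Latent), let $\nu_{k,n}$ be the unique solution of $\mathbb P(P_{k:n}\le\nu_{k,n})=\zeta$. Equivalently,
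$$\mathbb E\,g_{k,n}(W)=\zeta,\qquad g_{k,n}(w):=\mathbb P\big(U_{k:n}\le F_0(\nu_{k,n},w)\big). \tag{3}$$
Each $g_{k,n}$ is nondecreasing. Since $U_{k:n}$ has the $\mathrm{Beta}(k,n+1-k)$ law,
$$\nu_{k,n}\le\nu_{k',n'}\quad\text{if }k\le k'\text{ and }n-k\ge n'-k'. \tag{4}$$

RW's nonadaptive and adaptive critical values, those of DR's "exact bounding device", are
$$\bar\tau_\ell=\nu_{k_\ell,m},\qquad\tilde\tau_\ell=\nu_{k_\ell,\,m-\ell+k_\ell}.$$
We write $\tilde\tau(x)$ when the level $\zeta$ is replaced by $x$. We also use the joint error rate
$$\mathrm{JER}(n,K)=\mathbb P(\exists k\le K:\ P_{k:n}\le\nu_{k,n}).$$
It corresponds to the balanced template of Blanchard, Neuvial and Roquain (2020); see also Meinshausen (2006). The next lemma is essentially DR's Proposition 3.2.

**Lemma 2.1.** *Under (Latent), for either procedure and any alternatives, $\mathrm{FDX}\le\mathrm{JER}(m,k_m)$ with $\bar\tau$, and $\mathrm{FDX}\le\mathrm{JER}(m_0,m_0)$ with $\tilde\tau$. In all four cases, $\mathrm{FDX}\ge\zeta$ if $m_0=m$.*

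*Proof.* For $\bar\tau$, use (2) and complete the nulls to a sample of size $m$. For $\tilde\tau$, suppose $\mathrm{FDP}>\alpha$ and put $k=V(\tilde\tau_{\hat\ell})$. Then $k\ge k_{\hat\ell}$ and $m_0-k\le m-\hat\ell$, so (4) gives $P_{k:m_0}\le\tilde\tau_{\hat\ell}\le\nu_{k,m_0}$. The last claim holds because $\bar\tau_1=\tilde\tau_1=\nu_{1,m}$. ∎

## 3. Finite sample results

### 3.1. The exact worst case

In this subsection $W$ is any random element, and its joint law with the nulls is fixed but arbitrary. Consider the following assumption.

**(CI)** Given $W$, the vector of alternatives is independent of the vector of nulls.

It holds in (facmod). It is no restriction at all if $W$ is the vector of nulls itself.

Put $d_\ell=k_\ell\vee(\ell-m_1)$. For $0\le s\le m_1$, put $v(s)=\lfloor\alpha s/(1-\alpha)\rfloor+1$ and
$$A_s=\{P_{j:m_0}\le\tau_{s+j}\text{ for all }j\le v(s)\},$$
with $A_s=\varnothing$ if $v(s)>m_0$.

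**Theorem 3.1.** *For any critical values, the maximum of the FDX over all alternatives satisfying (CI) equals*
$$C^{\rm SD}=\mathbb E\Big[\max_{0\le s\le m_1}\mathbb P(A_s\mid W)\Big]$$
*for the step-down procedure, and*
$$C^{\rm SU}=\mathbb P\big(\exists\ell\le m:\ V(\tau_\ell)\ge d_\ell\big)$$
*for the step-up procedure.*

The proof is in Section 7.1. The upper bounds refine the arguments of Lehmann and Romano (2005) and Romano and Shaikh (2006b). The new points are the conditioning on $W$ and the equalities. An expected maximal conditional error also appears in work on adaptive clinical trials [Proschan and Hunsberger (1995)].

The bounds $C^{\rm ex}$ and $C^{\rm RS}$ in DR's Theorem 3.5 involve only the nulls, and their proof allows arbitrary alternatives. They are therefore at least as large as the quantities above. Every sequence of critical values certified by that theorem is also certified by Theorem 3.1.

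### 3.2. A new modification

Under (Latent), let $C_m(x)$ be the maximum over $m_0$ of $C^{\rm SD}$ for the critical values $\tilde\tau(x)$. This function is continuous and nondecreasing on $(0,1)$.

**Corollary 3.2.** *Under (Latent), for every $m$,*
$$x\le C_m(x)\le x\log(e/x).$$
*Let $\zeta_m=\max\{x:C_m(x)\le\zeta\}$. The step-down procedure with critical values $\tilde\tau(\zeta_m)$ satisfies (1) for all alternatives obeying (CI), and no larger level has this property.*

For instance, $\zeta=0.05$ gives $\zeta_m\ge0.0087$, whatever $m$ and $F_0$. Under Gaussian equi-correlation with fixed $\rho\in(0,1)$, Theorem 4.2(i) gives $C_m(x)\to x$, and hence $\zeta_m\to\zeta$.

**Remark 3.3.** DR's bounds admit no such dimension-free estimate. When $m_1\le m_0$, both dominate $\mathbb P(\exists\ell\le m_1:V(\tau_\ell)\ge k_\ell)$: take $\tilde\ell$ to be the first such $\ell$ in the proof of their Proposition 7.2.

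Consider independent nulls and $\tau=\tilde\tau(x)$, and let $m\to\infty$ and then $m_1\to\infty$. This probability tends to $\mathbb P(\exists k:G_k\le\gamma_k)$, where the $G_k$ are partial sums of standard exponential variables and $\gamma_k$ is the $x$-quantile of $G_k$. The event $G_k\le\gamma_k$ occurs infinitely often with probability at least $x$, hence almost surely by the Hewitt–Savage law. By continuity in $\rho$, for each $x$ there are equi-correlated models with $\rho>0$ in which both bounds exceed $0.99$.

## 4. Asymptotic results

### 4.1. Setting and assumptions

The function $F_0$ and the law of $W$ are now fixed, and $m\to\infty$. Let $\mathrm{FDX}^*_m$ be the supremum of the FDX over all $m_0\le m$ and all alternatives. We do not assume (CI). Put
$$q=\max\{w:\mathbb P(W\ge w)=\zeta\}.$$
We call $q$ *unique* if this set is a single point. With $\operatorname{logit}u=\log(u/(1-u))$, let
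$$\Delta_{w,w'}(t)=\operatorname{logit}F_0(t,w')-\operatorname{logit}F_0(t,w).$$
For $t_0\in\{0,1\}$, consider the following separation condition.

**(Sep$_{t_0}$)** For all $w<q<w'$ in $I$, the function $\Delta_{w,q}$ is positive on $(0,1)$, and
$$\liminf_{t\to t_0}\Delta_{w,q}(t)>0,\qquad\lim_{t\to t_0}\Delta_{w,w'}(t)=\infty.$$

### 4.2. RW's heuristic with a latent variable

**Theorem 4.1.** *Assume (Latent).*

*(i) Under (Sep$_0$), $\mathrm{JER}(m,k_m)\to\zeta$. Hence $\mathrm{FDX}^*_m\to\zeta$ for the step-up and step-down procedures with critical values $\bar\tau$.*

*(ii) If (Sep$_1$) also holds, then $\mathrm{JER}(m,m)\to\zeta$, and $\mathrm{FDX}_m^*\to\zeta$ for both procedures with critical values $\tilde\tau$.*

*(iii) Conversely, suppose that $q$ is unique and that the step-up procedure with $\bar\tau$ has $\mathrm{FDX}\to\zeta$ when $m_0=m$. Then $\lim_{t\to0}\Delta_{w,w'}(t)=\infty$ for all $w<q<w'$.*

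The proof is in Section 8.1. It shows that all the events $\{P_{k:m}\le\nu_{k,m}\}$ merge with the single event $\{W\ge q\}$. This includes bounded $k$, the Poisson regime that DR singled out as the difficulty.

Part (i) applies to two-sided equi-correlated Gaussian tests with $\rho\in(0,1)$, taking $|W|$ as the latent variable. Indeed, $\mathbb P(|\sqrt\rho\,w+\xi_1|\ge x)$ is strictly increasing in $w>0$, and lies between one and two times $\mathbb P(\sqrt\rho\,w+\xi_1\ge x)$.

### 4.3. RW's heuristic in factor models

We use two conditions.

**(Tail)** For every $y>0$, $\bar F_\xi(x+y)/\bar F_\xi(x)\to0$ as $x\to\infty$.

**(Load)** Either $a>0$, or $b>0$ and $q\ge0$.

Condition (Tail) is the tail assumption of DR's Theorem 4.5. It is Gnedenko's (1943) condition for the stability of maxima. Condition (Load) holds, for instance, if $W$ is symmetric, $\zeta\le1/2$ and $\mathbb P(c_1>0)>0$.

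**Theorem 4.2.** *Consider (facmod).*

*(i) Under (Tail) and (Load), $\mathrm{FDX}^*_m\to\zeta$ for both procedures with $\bar\tau$. If moreover $a>0$ and $-\xi_1$ satisfies (Tail), the same holds with $\tilde\tau$.*

*(ii) Assume only (Tail). Suppose that, for fixed $\pi,\beta>0$ and all large $m$, at least $\pi m$ of the means are at least $\beta$. Then the step-up procedure with $\bar\tau$ has $\limsup_m\mathrm{FDX}\le\zeta$.*

*(iii) Suppose that $q$ is unique and that $\mathrm{FDX}^*_m\to\zeta$ for the step-up procedure with $\bar\tau$. Then (Tail) holds. If $c_1$ has finite support, (Load) holds too.*

The proof is in Section 8.2. Part (ii) covers every model in DR's Theorem 4.5, so it answers their first question. For finitely supported loadings and unique $q$, parts (i) and (iii) say that the step-up heuristic is uniformly valid if and only if (Tail) and (Load) hold.

**Remark 4.3.** DR's limiting critical values solve $F_0(\tau_\ell,q)=\alpha\ell/m$. Under (Tail), they satisfy $\limsup_m\mathrm{FDX}_m^*\le\zeta$ if $a>0$ or $bq>0$, and they always satisfy (ii). This is also proved in Section 8.2.

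### 4.4. The exact rate under Gaussian equi-correlation

Here $\rho\in[0,1)$ may depend on $m$. Put $\epsilon=\{(1-\rho)/(\rho\log m)\}^{1/2}\in(0,\infty]$.

**Theorem 4.4.** *Consider one-sided $\rho$-equi-correlated Gaussian tests and the critical values $\bar\tau$. There is an absolute constant $C$ such that, for both procedures and all $m$ and $\rho$,*
$$\mathrm{FDX}^*_m\le\zeta+C(1\wedge\epsilon).$$
*There are $c>0$ and $m_*$, depending only on $\alpha$ and $\zeta$, such that for all $\rho$ and all $m_0=m\ge m_*$, the step-up procedure has*
$$\mathrm{FDX}\ge\zeta+c(1\wedge\epsilon).$$

The proof is in Section 8.3. The scale $\rho\log m$ is familiar from the theory of Gaussian maxima [Mittal and Ylvisaker (1975)].

## 5. RW's heuristic with resampling

Let $X\sim\mathcal N(\mu,\Gamma)$, and test $\mu_i=0$ against $\mu_i>0$. A reference vector $X^*$ is obtained in one of three ways.

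- (a) *Known dependence.* $X^*\sim\mathcal N(0,\Gamma)$ is independent of $X$.
- (b) *Sign flips.* $X$ is $\sqrt n$ times the mean of $n$ independent $\mathcal N(\mu/\sqrt n,\Gamma)$ vectors. $X^*$ is recomputed after multiplying each vector by a random sign.
- (c) *Permutations.* $X$ is $\sqrt{n/2}$ times the difference of the means of two independent samples of size $n$, from $\mathcal N(\mu\sqrt{2/n},\Gamma)$ and $\mathcal N(0,\Gamma)$. $X^*$ is recomputed after a random permutation of the labels.

Write $\mathbb P^*$ for probability given the data. For $A\subset[m]=\{1,\dots,m\}$, let $s_k(A)$ be the $(1-\zeta)$-quantile under $\mathbb P^*$ of the $k$th largest of $(X_i^*)_{i\in A}$. Set $s_k(A)=-\infty$ if $|A|<k$.

We allow any $k$-FWE rule $\mathcal R_k$ of the following form. It first rejects exactly the $i$ with $X_i>s_k([m])$. In each later round, if there is one, it rejects only indices with $X_i>s_k(A)$, where $A$ is the set not yet rejected. This includes the single-step rule and Algorithms 2.1 and 2.2 of Romano and Wolf (2007). Their FDP procedure outputs $\mathcal R_{\hat k}$, where
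$$\hat k=\min\{k:|\mathcal R_k|<k/\alpha-1\}.$$

Let $N(t)$ and $N^*(t)$ count the coordinates of $X$ and $X^*$ that exceed $t$. The single-step procedure of Hemerik (2025) rejects when $X_i>\hat s$, where $\hat s$ is the $(1-\zeta)$-quantile under $\mathbb P^*$ of
$$\sigma=\sup\{t:N^*(t)>\alpha(N(t)\vee1)\}.$$

**Theorem 5.1.** *For all $\alpha,\zeta,\varepsilon\in(0,1)$, there are $m$, $\mu\in[0,\infty)^m$ and a nonsingular correlation matrix $\Gamma$ with the following properties. The matrix $\Gamma$ is block diagonal, with positively equi-correlated blocks. Both procedures have $\mathrm{FDX}\ge1-\varepsilon$ in case (a), and in cases (b) and (c) for all large $n$.*

The proof is in Section 9. This answers DR's second question. In these models the null columns have the usual invariance property. Simes's inequality also holds, so the Lehmann–Romano procedure is valid (DR, Proposition 3.1). The theorem does not contradict the known large-$n$ results, which keep the alternatives fixed.

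The idea of alternatives that react to the nulls goes back to an example of Romano and Shaikh (2006a). Gaussian counterexamples for the false discovery rate were recently given by Dobriban (2026) and Lei (2026).

## 6. Conclusion and discussion

RW's heuristic is asymptotically exact when one latent variable governs the null order statistics at every rank. It can fail completely when different ranks are governed by independent factors.

Our results have limits. The positive ones assume that the null model is known. Theorem 3.1 is exact over all alternatives satisfying (CI), and a smaller class, such as Gaussian shifts, may allow larger critical values. We do not claim that $x\log(e/x)$ is optimal. Finally, Theorem 5.1 uses a very large $m$: it rules out a general guarantee, but does not measure the error at usual problem sizes.

## 7. Proofs for finite sample results

### 7.1. Proof of Theorem 3.1

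*Step-down, upper bound.* Let $\ell^*$ be the first $\ell\ge1$ with $S(\tau_\ell)<(1-\alpha)\ell$, and let $s=S(\tau_{\ell^*})$. Set $s=0$ if there is no such $\ell$. Then $s$ is a function of the alternatives.

If $\mathrm{FDP}>\alpha$, then $\ell^*$ exists and $\ell^*\le\hat\ell$. By minimality,
$$(1-\alpha)(\ell^*-1)\le s<(1-\alpha)\ell^*,\quad\text{that is,}\quad\ell^*=s+v(s). \tag{5}$$
For $j\le v(s)$ we have $R(\tau_{s+j})\ge s+j$ and $S(\tau_{s+j})\le s$, so $V(\tau_{s+j})\ge j$. Thus $A_s$ occurs. Conditioning on $W$ and the alternatives, (CI) gives $\mathrm{FDX}\le C^{\rm SD}$.

*Step-down, equality.* Let $s=s(W)$ be the smallest maximizer of $\mathbb P(A_s\mid W)$. Set $s$ alternatives equal to 0 and the others equal to 1. Then (CI) holds. On $A_s$ we have $\hat\ell\ge s+v(s)>s/(1-\alpha)$, so $\mathrm{FDP}=1-s/\hat\ell>\alpha$.

*Step-up.* The upper bound follows from (2) and $V(\tau_{\hat\ell})\ge\hat\ell-m_1$.

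For equality, let $\ell'$ be the first index with $\tau_{\ell'}=\tau_\ell$. The sequence $\ell-d_\ell=(\ell-k_\ell)\wedge m_1$ is nondecreasing, with values in $\{0,\dots,m_1\}$. So we can choose deterministic alternatives with $S(\tau_\ell)=\ell'-d_{\ell'}$ for every $\ell$. Then $S(\tau_\ell)<(1-\alpha)\ell$ for all $\ell$, and $\hat\ell\ge1$ implies $\mathrm{FDP}>\alpha$. If $V(\tau_\ell)\ge d_\ell$, then $V(\tau_{\ell'})\ge d_{\ell'}$. Hence $R(\tau_{\ell'})\ge\ell'$ and $\hat\ell\ge1$. ∎

### 7.2. Proof of Corollary 3.2

Taking $m_0=m$ gives $C_m(x)\ge x$.

Let $s\le m_1$ with $v(s)\le m_0$, and put $\ell=s+v(s)$. By (5), $\alpha\ell<v(s)\le\alpha\ell+1-\alpha$, so $k_\ell=v(s)$. By (4), at level $x$,
$$\tilde\tau_\ell=\nu_{v(s),m-s}\le\nu_{v(s),m_0}.$$
Hence $\mathbb P(A_s)\le x$. The function $w\mapsto\mathbb P(A_s\mid W=w)$ is nondecreasing, so it is at most $1\wedge\{x/\mathbb P(W\ge w)\}$. This bound does not depend on $s$. Since $W$ has a continuous distribution function,
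$$C_m(x)\le\int_0^1(1\wedge x/u)\,du=x\log(e/x).$$
The remaining claims follow from Theorem 3.1. ∎

### 7.3. A lower bound for the step-up procedure

**Lemma 7.1.** *Assume (Latent) and $m_0=m\ge L:=\lceil1/\alpha\rceil$. With $g=g_{1,m}(W)$, the step-up procedure with $\bar\tau$ satisfies*
$$\mathrm{FDX}\ge\zeta+\Big(\frac{\mathbb E[g(1-g)]}{4L}\Big)^L.$$

*Proof.* For $k=1,2$, let $B_k=\{P_{k:m}\le\nu_{k,m}\}$ and $f_k=F_0(\nu_{k,m},W)$. Given $W$ and $B_1^c$, the $p$-values are i.i.d. Let $y$ be the conditional probability that at least one of them is at most $\nu_{2,m}$, and put $z=(1-g)y$. Since $mf_1\ge g$ and $(1-f_2)^m=(1-g)(1-y)$,
$$\mathbb P(B_1\setminus B_2\mid W)=mf_1(1-f_2)^{m-1}\ge g(1-g)-z.$$
Also $\mathbb P(B_2\setminus B_1\mid W)\le z$. As $\mathbb P(B_1)=\mathbb P(B_2)$, we obtain $\mathbb E[g(1-g)]\le2\mathbb Ez$.

Take $L$ disjoint groups of $\lfloor m/L\rfloor\ge m/(2L)$ indices. Given $W$ and $B_1^c$, each group independently contains a $p$-value at most $\nu_{2,m}$, with probability at least $y/(2L)$. Here we use the concavity of $n\mapsto1-(1-r)^n$ for $r\in[0,1]$. Since $k_L=2$, the procedure makes a rejection if all the groups contain one. Therefore
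$$\mathrm{FDX}-\zeta\ge\mathbb E\big[(1-g)(y/(2L))^L\big]\ge\mathbb E\big[(z/(2L))^L\big].$$
Jensen's inequality concludes. ∎

## 8. Proofs for asymptotic results

For $1\le k\le n$, write
$$j_k=k\wedge(n+1-k),\qquad y_k=\log\frac k{n+1-k},\qquad\eta_k=\operatorname{logit}U_{k:n}-y_k.$$

**Lemma 8.1.** *With $h(x)=e^{-x}-1+x$, we have $\mathbb P(|\eta_k|\ge2x)\le4e^{-j_kh(x)}$ for $x\ge0$.*

*Proof.* The variable $\eta_k$ is distributed as $\log(G/k)-\log(G'/(n+1-k))$, where $G$ and $G'$ are independent Gamma variables with shapes $k$ and $n+1-k$. Chernoff's bound gives
$$\mathbb P(|\log(G/k)|\ge x)\le e^{-kh(x)}+e^{-kh(-x)}\le2e^{-kh(x)},$$
and likewise for $G'$. ∎

### 8.1. Proof of Theorem 4.1

*A basic inequality.* Fix $w<q$ with $\delta:=\mathbb P(w\le W<q)>0$. By continuity, $\delta$ can be taken arbitrarily small. A union bound on $\{W<w\}$ gives
$$\zeta\le\mathrm{JER}(n,K)\le\zeta+\delta+\sum_{k\le K}g_{k,n}(w). \tag{6}$$

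Let $w'\ge q$. By (3) and monotonicity, $\zeta\ge\delta g_{k,n}(w)+\mathbb P(W\ge w')g_{k,n}(w')$. Together with $\delta\le1$, this gives
$$\delta g_{k,n}(w)\le\mathbb P(q\le W<w')+\min\{g_{k,n}(w),\,1-g_{k,n}(w')\}.$$
Put $\Delta=\Delta_{w,w'}(\nu_{k,n})$. Either $\operatorname{logit}F_0(\nu_{k,n},w)\le y_k-\Delta/2$, or $\operatorname{logit}F_0(\nu_{k,n},w')\ge y_k+\Delta/2$. So the minimum is at most $\mathbb P(|\eta_k|\ge\Delta/2)$, and Lemma 8.1 yields
$$\delta g_{k,n}(w)\le\mathbb P(q\le W<w')+4\exp\big\{-j_k\,h\big(\Delta_{w,w'}(\nu_{k,n})/4\big)\big\}. \tag{7}$$

*Proof of (i).* Let $k\le k_n$, so that $n+1-k\ge(1-\alpha)n$ and $j_k\ge(1-\alpha)k$. Markov's inequality for the number of $p$-values above $\nu_{k,n}$ gives
$$1-\zeta\le\frac{n(1-\nu_{k,n})}{n+1-k}.$$
Hence $\nu_{k,n}\le t_1:=1-(1-\zeta)(1-\alpha)$. By (Sep$_0$) and continuity, $\Delta_{w,q}$ is bounded away from zero on $(0,t_1]$. Taking $w'=q$ in (7), we get $g_{k,n}(w)\le Ce^{-ck}$, with $C,c>0$ independent of $k$ and $n$.

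Now fix $k$. For each $t>0$, $\mathbb P(P_{k:n}\le t)\to1$, so $\nu_{k,n}\to0$. For $w'>q$, (7) and (Sep$_0$) give
$$\limsup_n\delta g_{k,n}(w)\le\mathbb P(q\le W<w').$$
Letting $w'\downarrow q$ shows that $g_{k,n}(w)\to0$. By dominated convergence, the sum in (6) with $K=k_n$ tends to zero. Let $\delta\to0$ and apply Lemma 2.1.

*Proof of (ii).* Now $\Delta_{w,q}$ is bounded away from zero on $(0,1)$, so $g_{k,n}(w)\le Ce^{-cj_k}$ for all $k\le n$. For fixed $j$, we have $\nu_{j,n}\to0$ and $\nu_{n+1-j,n}\to1$. As above, $g_{j,n}(w)$ and $g_{n+1-j,n}(w)$ tend to zero, and therefore $\mathrm{JER}(n,n)\to\zeta$.

Fix $M$. If $m_0>M$, Lemma 2.1 gives $\mathrm{FDX}\le\sup_{n>M}\mathrm{JER}(n,n)$. If $m_0\le M$, then $\mathrm{FDP}>\alpha$ forces $\hat\ell<M/\alpha$. In that case $\mathrm{FDX}\le M\tilde\tau_{\lceil M/\alpha\rceil}$, which tends to zero as $m\to\infty$. Let $M\to\infty$.

*Proof of (iii).* Write $g_m=g_{1,m}$. By Lemma 7.1, $\mathbb E[g_m(W)(1-g_m(W))]\to0$.

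Let $w<q$. Since $q$ is unique, there is $w_1\in(w,q)$ with $\mathbb P(w\le W\le w_1)>0$, and $g_m(w_1)\le\zeta/\mathbb P(W\ge w_1)<1$. The inequality
$$\mathbb E[g_m(W)(1-g_m(W))]\ge g_m(w)\,(1-g_m(w_1))\,\mathbb P(w\le W\le w_1)$$
then gives $g_m(w)\to0$. Symmetrically, $g_m(w')\to1$ for $w'>q$. Since $g_m=1-(1-F_0(\nu_{1,m},\cdot))^m$, this means
$$mF_0(\nu_{1,m},w)\to0,\qquad mF_0(\nu_{1,m},w')\to\infty. \tag{8}$$
The sequence $\nu_{1,m}$ decreases to 0. For $t\in[\nu_{1,m+1},\nu_{1,m}]$,
$$\frac{F_0(t,w)}{F_0(t,w')}\le\frac{F_0(\nu_{1,m},w)}{F_0(\nu_{1,m+1},w')},$$
and the right side tends to zero by (8). ∎

### 8.2. Proof of Theorem 4.2 and Remark 4.3

Let $\kappa(w)=\max(aw,bw)$, the essential supremum of $c_1w$. For every $w$ and $y>0$, there is $\gamma=\gamma(w,y)>0$ such that, for all $x$,
$$\gamma\bar F_\xi(x-\kappa(w)+y)\le\bar F_w(x)\le\bar F_\xi(x-\kappa(w)). \tag{9}$$
Under (Tail), it follows that
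$$\kappa(w)<\kappa(w')\ \Longrightarrow\ \bar F_w(x)/\bar F_{w'}(x)\to0\quad\text{as }x\to\infty. \tag{10}$$

*Proof of (i).* As $b>0$, $\bar F_w(x)$ is strictly increasing in $w$. Let $w<q<w'$. Condition (Load) gives $\kappa(w)<\kappa(w')$. It also gives $\kappa(w)<\kappa(q)$, unless $a=q=0$. In that case, dominated convergence shows that $\bar F_w(x)/\bar F_q(x)\to\mathbb P(c_1=0)<1$. So (Sep$_0$) holds.

If $a>0$ and $-\xi_1$ satisfies (Tail), then (10) applied to $(-W,-\xi_1)$ gives (Sep$_1$). Theorem 4.1 concludes.

*Proof of (ii).* By (i), we may assume that (Load) fails. Then $a=0$, so $\kappa\ge0$, and there is $w'>q$ with $\kappa(w')=0$. Fix $w$ with $\mathbb P(W\ge w)>\zeta$. By (3),
$$g_{k,m}(w)\le\zeta/\mathbb P(W\ge w)<1,\qquad g_{k,m}(w')\ge\zeta-\mathbb P(W>w')>0.$$
The variable $U_{k:m}$ has mean $k/(m+1)$ and variance at most $1/m$. By Chebyshev's inequality, uniformly in $\ell$,
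$$F_0(\bar\tau_\ell,w)\le\alpha\ell/m+o(1),\qquad F_0(\bar\tau_\ell,w')\ge\alpha\ell/m-o(1). \tag{11}$$

Fix $\delta\in(0,1)$, and put $\ell=\lceil\delta m\rceil$ and $x_\delta=\bar F_\xi^{-1}(\alpha\delta/2)$. By (9) and (11), $\bar F^{-1}(\bar\tau_\ell)\le x_\delta$ for large $m$. Thus $\hat\ell\ge\ell$ as soon as $\ell$ statistics are at least $x_\delta$. The law of large numbers, given $W$, shows that
$$\limsup_m\mathbb P(\hat\ell<\delta m)\le\mathbb P\big(\pi\bar F_W(x_\delta-\beta)\le\delta\big). \tag{12}$$
For each $v$, (9) gives $\bar F_v(x_\delta-\beta)\ge\gamma(v,\beta/2)\bar F_\xi(x_\delta-\beta/2)$. By (Tail), this quantity divided by $\delta$ tends to infinity as $\delta\to0$. So the right side of (12) tends to zero with $\delta$.

On $\{W\le w\}$, the Glivenko–Cantelli theorem and (11) give
$$V(\bar\tau_\ell)/m\le(1-\pi)\alpha\ell/m+o_P(1),$$
uniformly in $\ell$. Hence $\mathbb P(\mathrm{FDP}>\alpha,\ \hat\ell\ge\delta m,\ W\le w)\to0$. Letting $\delta\to0$ gives $\limsup_m\mathrm{FDX}\le\mathbb P(W>w)$, which can be taken arbitrarily close to $\zeta$.

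*Proof of (iii).* By Lemma 2.1 and Theorem 4.1(iii), $\bar F_w(x)/\bar F_{w'}(x)\to0$ for all $w<q<w'$. By (9), the limit in (Tail) holds for the shift $\kappa(w')-\kappa(w)+y$. This shift can be made arbitrarily small, so (Tail) follows by monotonicity.

Suppose that $c_1$ has finite support and that (Load) fails. Then $\mathbb P(c_1=0)>0$, and $\kappa(w')=0$ for some $w'>q$. This gives $\bar F_w\ge\mathbb P(c_1=0)\bar F_{w'}$, a contradiction. ∎

*Proof of Remark 4.3.* Suppose that $a>0$ or $bq>0$, and fix $w<q$. By (10), $F_0(t,w)/F_0(t,q)\to0$ as $t\to0$. Let $\hat G_m$ be the empirical distribution function of $m$ independent uniform variables. Then
$$\mathrm{FDX}\le\mathbb P(W>w)+\mathbb P\big(\exists t\le\tau_m:\ \hat G_m(F_0(t,w))>F_0(t,q)\big),$$
where $\tau_m<1$ does not depend on $m$. Choose $t_1>0$ such that $F_0(t,w)\le\delta F_0(t,q)$ for $t\le t_1$. The range $t\le t_1$ contributes at most $\delta$, by Simes's inequality for independent uniform variables. The range $[t_1,\tau_m]$ contributes $o(1)$, by the Glivenko–Cantelli theorem. Let $\delta\to0$ and $w\uparrow q$.

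In the remaining case, $a=0$ and $\kappa(q)=0$. Then (11) holds with $w'=q$, and the proof of (ii) applies from there. ∎

### 8.3. Proof of Theorem 4.4

After rescaling, the null statistics are $\theta W+\xi_i$, where $W$ and the $\xi_i$ are standard normal and $\theta=\sqrt{\rho/(1-\rho)}$. Thus $\epsilon=1/(\theta\sqrt{\log m})$. Let $\xi_{[k]}$ be the $k$th largest of $\xi_1,\dots,\xi_m$, and put
$$e_k=\xi_{[k]}-\mathbb E\xi_{[k]},\qquad D=\max_k|e_k|.$$
We write $\phi$, $\Phi$ and $\bar\Phi$ for the standard normal density, distribution function and upper tail.

*Step 1: $\mathbb ED^2\le C/\log m$.* Let $\psi=\bar\Phi^{-1}\circ\operatorname{logit}^{-1}$, so that $\xi_{[k]}=\psi(y_k+\eta_k)$ with $n=m$. For $x=\psi(y)$, the bounds on Mills' ratio give
$$|\psi'(y)|=\frac{\Phi(x)\bar\Phi(x)}{\phi(x)}\le\frac C{1+|x|},\qquad|y|\le C(1+x^2).$$
So $|\psi'(y)|\le C(1+|y|)^{-1/2}$, and consequently
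$$|\psi(y+\eta)-\psi(y)|\le C|\eta|(1+|y|)^{-1/2}.$$
This is immediate if $|\eta|\le(1+|y|)/2$. Otherwise, use that the integral of $|\psi'|$ over any interval of length $|\eta|$ is at most $C|\eta|^{1/2}$.

We have $|y_k|\ge\log(m/(2j_k))$. Considering $j_k\le\sqrt m$ and $j_k>\sqrt m$ separately gives $j_k^{1/2}(1+|y_k|)\ge\frac12\log m$. Therefore
$$|\xi_{[k]}-\psi(y_k)|\le Cj_k^{1/4}|\eta_k|/\sqrt{\log m}.$$
Since $h(x)\ge c(x\wedge x^2)$, Lemma 8.1 gives $\mathbb E\eta_k^8\le Cj_k^{-4}$. Hence
$$\mathbb E\max_k(j_k^{1/4}|\eta_k|)^8\le C\sum_kj_k^{-2}\le C.$$
Centering at $\mathbb E\xi_{[k]}$ instead of $\psi(y_k)$ at most doubles the $L^2$ norm of the maximum.

*Step 2: the upper bound.* We may assume $\epsilon<1$. The event $\{P_{k:m}\le\nu_{k,m}\}$ equals $\{W+e_k/\theta\ge z_k\}$, for a constant $z_k$ with
$$\mathbb E\bar\Phi(z_k-e_k/\theta)=\zeta. \tag{13}$$
As $\bar\Phi$ is 1-Lipschitz, $\bar\Phi(z_k)\le\zeta+\mathbb ED/\theta$. Conditioning on the $\xi_i$,
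$$\mathrm{JER}(m,m)=\mathbb E\max_k\bar\Phi(z_k-e_k/\theta)\le\zeta+2\mathbb ED/\theta\le\zeta+C\epsilon.$$
Lemma 2.1 gives the claim.

*Step 3: the lower bound for small $\epsilon$.* Constants now depend on $\alpha$ and $\zeta$. Since $\mathbb Ee_k=0$, Taylor's formula in (13) gives $\bar\Phi(z_k)=\zeta+O(\epsilon^2)$. So $z_k=q+O(\epsilon^2)$ for small $\epsilon$.

With $L=\lceil1/\alpha\rceil$, put $G=\max(e_1,\ \xi_{[L]}-\mathbb E\xi_{[2]})$. Then $e_1\le G\le e_1\vee e_2$, so $|G|\le D$. Since $k_L=2$, the step-up procedure makes a rejection if $W+G/\theta\ge z_1\vee z_2$. Taylor's formula gives
$$\mathrm{FDX}\ge\zeta+\phi(q)\,\mathbb EG/\theta-O(\epsilon^2).$$
Moreover,
$$\mathbb EG=\mathbb E(G-e_1)=\mathbb E\big(\mathbb E[\xi_{[1]}-\xi_{[2]}]-(\xi_{[1]}-\xi_{[L]})\big)_+.$$
By the classical limit theorem for Gaussian extremes, $\sqrt{2\log m}\,(\xi_{[i]}-\xi_{[i+1]})_{i<L}$ converges in law to $(E_i/i)_{i<L}$, where the $E_i$ are independent standard exponential variables. Two applications of Fatou's lemma give
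$$\liminf_m\sqrt{2\log m}\;\mathbb EG\ge\mathbb E\Big(1-\sum_{i<L}E_i/i\Big)_+>0.$$
So there is $\epsilon_0>0$ such that $\mathrm{FDX}\ge\zeta+c\epsilon$ for $\epsilon\le\epsilon_0$ and large $m$.

*Step 4: the lower bound for $\epsilon>\epsilon_0$.* If it fails, there is a sequence with $m\to\infty$, $\theta\sqrt{\log m}\le1/\epsilon_0$ and $\mathrm{FDX}\to\zeta$. The derivation of (8) applies along this sequence, because the law of $W$ is fixed. Thus there are thresholds $s_m$ such that, for $w<q<w'$,
$$m\bar\Phi(s_m-\theta w)\to0,\qquad m\bar\Phi(s_m-\theta w')\to\infty.$$
Put $b_m=\bar\Phi^{-1}(1/m)\sim\sqrt{2\log m}$. Since $m\bar\Phi(b_m+x/b_m)\to e^{-x}$ for each $x$, we get $b_m(s_m-\theta w-b_m)\to\infty$ and $b_m(s_m-\theta w'-b_m)\to-\infty$. Subtracting gives $\theta b_m\to\infty$, a contradiction. ∎

## 9. Proof of Theorem 5.1

We build $J$ independent levels, each governing the thresholds in its own range of $k$. The alternatives lead the procedure to the last level at which the nulls are unusually large. We first construct a singular $\Gamma$.

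*Step 1: the factors.* Put $\varepsilon'=\varepsilon/4$, and choose $J$ with $(1-\zeta/2)^J\le\varepsilon'$. Choose integers $r,r'$ and a real $\lambda>0$ such that
$$r'+1<r/\alpha,\qquad\mathbb P(\mathrm{Poi}(\lambda)\ge r)>\zeta,\qquad\mathbb P(\mathrm{Poi}(\lambda)>r')<\varepsilon'/J.$$
For instance, take $\lambda=\alpha^{-1/3}r$ and $r'=\lfloor\alpha^{-2/3}r\rfloor$, with $r$ large.

Level $j$ consists of $N_j$ standard normal factors, and all factors are independent. Let $M_j$ be the maximum at level $j$, and let $M_{\ge j}=\max_{i\ge j}M_i$. Let $u_j$ be the $(1-\zeta)$-quantile of $M_{\ge j}$, so that $u_1>\dots>u_J$. Put $x_j=\bar\Phi^{-1}(\lambda/N_j)$. We choose the $N_j$ and margins $\delta_j>0$ so that, for every $j$:

- (C1) $\mathbb P(M_j>u_j)\ge\zeta/2$;
- (C2) $\mathbb P(\mathrm{Bin}(N_j,\lambda/N_j)>r')\le\varepsilon'/J$ and $\mathbb P(\mathrm{Bin}(N_j-r',\lambda/N_j)\ge r)>\zeta$;
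- (C3) $\mathbb P(|M_j-u_j|\le\delta_j)\le\varepsilon'/J$;
- (C4) $|u_h-x_h|\le\delta_j$ for all $h<j$;
- (C5) $\sum_{h\le j}\mathbb P(M_{\ge h}>u_h+\delta_j)<\zeta$.

The choices are made in the order $N_J,\delta_J,N_{J-1},\delta_{J-1},\dots$. Suppose the levels above $h$ are fixed, and let $N_h\to\infty$. Then $M_{\ge h}-\sqrt{2\log N_h}\to0$ in probability, both $u_h$ and $x_h$ equal $\sqrt{2\log N_h}+o(1)$, and $\mathbb P(M_h>u_h)\to\zeta$.

So a large $N_h$ gives (C1) and (C2) at level $h$, and the inequality in (C4) for all $j>h$. It also makes the $h$th term of (C5) as small as we wish for all $j>h$. This suffices for (C5), since the term $h=j$ is strictly below $\zeta$ for any $\delta_j>0$. Finally, a small $\delta_h$ gives (C3).

*Step 2: the statistics.* Each factor $Z$ of level $j$ gives $n_j$ null coordinates equal to $Z$. For each $h<j$, it also gives $n'_h$ alternative coordinates equal to $Z+u_h-u_j$, which we call alternatives of type $h$.

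Let $T_j$ count the nulls of level below $j$ and the alternatives of type below $j$. Put $K_0=0$ and $K_j=T_j+N_jn_j$. Choose the integers $n_1,n_1',n_2,n_2',\dots$ in this order, so that
$$n_j>T_j/(1-\alpha),\qquad n_j'\ge K_j/\alpha.$$
This defines $m$ and $\mu$. It also defines $\Gamma$, which has one block of ones for each factor.

*Step 3: the reference distribution.* At most $K_{h-1}$ coordinates come from factors of level below $h$. In case (a), conditions (C5) and (C2) therefore give, for every $j$:

- (R1) $\mathbb P^*(\exists h\le j:\ N^*(u_h+\delta_j)>K_{h-1})<\zeta$.
- (R2) For any $N_j-r'$ factors of level $j$, the $\mathbb P^*$-probability that at least $rn_j$ of their null coordinates in $X^*$ exceed $x_j$ is larger than $\zeta$.

*Step 4: the observed data.* By (C1)–(C3), with probability at least $1-3\varepsilon'$, some level has $M_j>u_j$, and every level $i$ has $|M_i-u_i|>\delta_i$ and at most $r'$ factors above $x_i$. Work on this event, and let $j$ be the last level with $M_j>u_j$. Then $M_j>u_j+\delta_j$, and $M_i<u_i-\delta_i$ for $i>j$. We obtain:

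- (O1) $N(u_h+\delta_j)\ge K_h/\alpha$ for every $h<j$.
- (O2) At least $n_j$ nulls exceed $u_j+\delta_j$.
- (O3) Every coordinate above $x_j$ is either counted in $T_j$, or is a null coordinate of one of at most $r'$ factors of level $j$.

The factor attaining $M_j$ gives (O1) and (O2). For (O3), consider a null of level $i>j$, or an alternative of type at least $j$, which also comes from a level $i>j$. By (C4), its value is at most
$$M_i-u_i+u_j<u_j-\delta_i\le x_j.$$

Since $T_j<n_j$, (O3) implies
$$N(x_j)\le(r'+1)n_j-1<rn_j/\alpha-1. \tag{14}$$
By (O2) and (O3), any rejection set $\mathcal R$ with
$$\{i:X_i>u_j+\delta_j\}\subset\mathcal R\subset\{i:X_i>x_j\} \tag{15}$$
has $\mathrm{FDP}\ge n_j/(n_j+T_j)>\alpha$. We now derive (15) for both procedures, using only (R1), (R2) and (O1)–(O3).

*Step 5: RW's procedure.* By (R1), $s_k([m])\le u_h+\delta_j$ whenever $h\le j$ and $k>K_{h-1}$. If $K_{h-1}<k\le K_h$ with $h<j$, then (O1) gives $|\mathcal R_k|\ge k/\alpha$. So $\hat k>K_{j-1}$, and the first inclusion in (15) holds for $\mathcal R_{\hat k}$.

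Now let $k\le rn_j$. Suppose that all coordinates rejected so far by $\mathcal R_k$ exceed $x_j$. By (O3), the remaining set $A$ contains the null coordinates of $N_j-r'$ factors of level $j$. So $s_k(A)\ge x_j$ by (R2). By induction on the rounds, $\mathcal R_k\subset\{i:X_i>x_j\}$. Then (14) gives $\hat k\le rn_j$, and the second inclusion follows.

*Step 6: Hemerik's procedure.* By (R2) and (14), $\mathbb P^*(\sigma\ge x_j)>\zeta$, so $\hat s\ge x_j$.

Suppose that the event in (R1) does not occur. Let $t\ge u_j+\delta_j$, and let $h$ be the first index with $t\ge u_h+\delta_j$. Then $N^*(t)\le K_{h-1}$, which is zero if $h=1$. If $h>1$, then $t<u_{h-1}+\delta_j$, and (O1) gives $\alpha N(t)\ge K_{h-1}$. Thus $\sigma\le u_j+\delta_j$. By (R1), $\hat s\le u_j+\delta_j$, which proves (15).

*Step 7: nonsingularity and resampling.* Properties (R1) and (R2) are finitely many strict inequalities, for sets whose boundaries have Gaussian probability zero. The set of $X$ satisfying (O1)–(O3) for some $j$ also has a boundary of probability zero. Replace $\Gamma$ by $(1-\eta)\Gamma+\eta I_m$. For small $\eta>0$, weak convergence preserves (R1) and (R2), and (O1)–(O3) hold for some $j$ with probability greater than $1-\varepsilon$. This settles case (a).

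In cases (b) and (c), the law of $X$ does not depend on $n$. The conditional law of $X^*$ converges weakly, in probability, to $\mathcal N(0,\Gamma)$. For $\mu=0$, this is the central limit theorem for randomization distributions [Hoeffding (1952)], combined with the Cramér–Wold device. A nonzero $\mu$ adds to $X^*$ a term of conditional $L^2$ norm $O(n^{-1/2})$. So (R1) and (R2) hold with probability tending to one, and Steps 5 and 6 apply. ∎
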